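\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\f}{\mathsf f}
\newcommand{\w}{\mathsf w}
\newcommand{\zz}[1]{\langle #1\rangle}
\newcommand{\Cat}{\mathcal Cat}
\newcommand{\hoequiv}{\mathrm{hoequiv}}
\DeclareMathOperator{\nerve}{nerve}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\we}{we}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title[Model categories and complete Segal spaces]{A short proof that model categories give rise to complete Segal spaces}
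\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of Bergner's theorem that the
classification diagram of a model category is, after Reedy fibrant
replacement, a complete Segal space with the expected mapping spaces and
homotopy category. The main tools are Ken Brown's lemma and Quillen's
Theorems A and B. The comparison with the hammock localization is made
directly from its definition, and factorizations need not be functorial.
\end{abstract}

\maketitle

\section{Introduction and Overview}

A model category $\M$ determines a homotopy theory, and there are two
classical ways to write this homotopy theory down. Dwyer and Kan use a
simplicial category, the hammock localization $L^H\M$ \cite{dkcalc}. Rezk
uses a simplicial space, the classification diagram, whose $n$th space is
the nerve of the category of weak equivalences between chains of $n$
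composable maps. For simplicial model categories, he shows that a Reedy
fibrant replacement of this diagram is a complete Segal space with the
right mapping spaces and homotopy category, and he conjectures that the
simplicial structure is unnecessary \cite[8.3, 8.4]{rezk}. Bergner proves
this conjecture in \cite[6.2]{bergner}. Her argument goes through
classifying complexes of monoids of homotopy automorphisms and a
classification theorem of Dwyer and Kan \cite{dkclass}.

Other proofs have appeared since. Barwick and Kan obtain the complete
Segal condition from a generalization of Quillen's Theorem B, assuming
functorial factorizations \cite{bk}. Low and Mazel-Gee remove this
assumption and need only the usual Theorem B \cite{lmg}; theirs is the
proof closest to ours. It takes as input two substantial results of Dwyer
and Kan: a model category has a homotopical three-arrow calculus
\cite[8.1]{dkfncxes}, and given such a calculus, zigzags of length three
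compute the hammock localization \cite[6.2]{dkcalc}. This approach was
extended to categories of fibrant objects and to fibration categories in
\cite{low} and \cite{meier}. Recently, Arakawa and Cnossen have used
Mazel-Gee's universality theorem \cite{mg} to show that, for any relative
$\infty$-category, the Segal space generated by the classification
diagram has hammock mapping spaces \cite{ac}.

Our goal is to prove all of Bergner's theorem, stated below as Theorem
\ref{main}, without any of these inputs. Low and Mazel-Gee verify the
hypothesis of Theorem B by passing through the hammock localization. We
verify it at the outset, by observing that the category of weak
equivalences over a fibrant object $y$ is a homotopy invariant of $y$.
For an acyclic fibration this is seen by taking a pullback, and Ken
Brown's lemma does the rest (Proposition \ref{slice}). This observation
gives both the Segal condition and the mapping spaces. It is then also
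enough to show that, when reduced hammocks are filtered by length, nothing
changes up to homotopy after length two (Proposition \ref{hammock}).
Finally, the restriction to fibrant objects is harmless, because fibrant
replacement can be made functorial after subdividing (Proposition
\ref{replace}).

Several of the ideas have earlier sources. Proposition \ref{slice} is an
elementary form of the known homotopy invariance of slice categories over
fibrant objects; compare \cite[\S 2]{rezkproper}. Related arguments for
Waldhausen categories are given by Weiss \cite{weiss} and by Blumberg and
Mandell \cite{bm}. Replacing an indexing category by a category of
simplices is a standard device \cite{cs}, \cite{rb}, and Proposition
\ref{replace} is a relative of \cite[5.2]{dkfncxes}, for which see also
\cite{hinich}. Proposition \ref{hammock} is a variant of the calculus of
fractions of \cite[6.2]{dkcalc}, which we prove using the usual word-length
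filtration of a free product. The last step of the proof of completeness
is Rezk's. What is offered here is the proof as a whole, and not the
statement.

Sections 2 through 4 contain definitions and the standard facts that we
quote. The proof is in Section 5.

\section{Background on Model Categories and Nerves}

In this section, we state the results about model categories and nerves
which are used in the proof.

Throughout, $\M$ is a model category in the sense of \cite[3.3]{ds}, so
only finite limits and colimits are required and factorizations need not
be functorial. We work in a universe in which $\M$ is small. We write
$\W=\we(\M)$ for the subcategory of weak equivalences and $\C$ for the
full subcategory of fibrant objects. The functor
$\gamma\colon\M\to\Ho(\M)$ is the localization at $\W$, and $\gamma(g)$ is
an isomorphism if and only if $g$ is in $\W$ \cite[5.8, 6.2]{ds}.

\begin{prop}[Ken Brown's lemma] \cite{brown}, \cite[1.1.12]{hovey}
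\label{brown}
Let $F$ be a functor from $\C$ to a category whose weak equivalences have
the two-out-of-three property. If $F$ sends acyclic fibrations to weak
equivalences, then it preserves all weak equivalences.
\end{prop}

For example, taking $F=-\times y$ shows that weak equivalences in $\C$ are
closed under binary products.

A category is \emph{direct} if its objects can be given degrees in
$\mathbb N$ so that every nonidentity map raises degree.

\begin{prop} \cite[5.1.3]{hovey} \label{direct}
Let $\mathcal D$ be a direct category in which each object is the target
of only finitely many maps. Then $\M^{\mathcal D}$ has a model structure
in which weak equivalences and fibrations are defined objectwise.
\end{prop}

Hovey's standing assumptions on $\M$ are stronger than ours. However, his
induction on degree forms colimits only over latching categories, which
here are finite, and it works with arbitrary choices of factorizations.

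We apply homotopical terms to categories and functors by taking nerves.
In particular, a natural transformation gives a homotopy, and so an
adjoint functor is a weak equivalence. For a functor
$F\colon\mathcal B\to\Cat$, the \emph{Grothendieck construction} $\int F$
has as objects the pairs $(b,e)$ with $e$ an object of $F(b)$. A map
$(b,e)\to(b',e')$ consists of maps $u\colon b\to b'$ and $F(u)e\to e'$.

\begin{theorem} \cite[\S 1]{quillen} \label{AB}
\begin{enumerate}
\item[(A)] A functor $\lambda\colon\mathcal A\to\mathcal B$ is a weak
equivalence if the comma category $\lambda/b$ is contractible for every
object $b$.
\item[(B)] If $F\colon\mathcal B\to\Cat$ sends every map to a weak
equivalence, then each $F(b)$ maps by a weak equivalence to the homotopy
fiber of $\int F\to\mathcal B$ over $b$.
\end{enumerate}
\end{theorem}

In the situation of (B), the pullback of $\int F\to\mathcal B$ along any
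functor $G\colon\mathcal A\to\mathcal B$ is a homotopy pullback. Indeed,
this pullback is $\int FG\to\mathcal A$, and applying (B) to both $F$ and
$FG$ shows that the homotopy fibers agree. We refer to this consequence as
Theorem B as well.

\section{Zigzags and the Hammock Localization}

In this section, we fix notation for categories of zigzags and recall how
the hammock localization is built from them.

Let $m$ be a finite word, possibly empty, in two letters $\f$ and $\w$. A
\emph{zigzag of type} $m$ is a row of maps in $\M$, with an arbitrary map
pointing right for each $\f$ and a weak equivalence pointing left for each
$\w$. For instance, $x\leftarrow a\to y$ has type $\w\f$. Let $\M\zz m$ be
the category of zigzags of type $m$ and objectwise weak equivalences
between them. Taking the left or the right end gives a functor
$\M\zz m\to\W$. We write $\M\zz m(x,-)$, $\M\zz m(-,y)$, and
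$\M\zz m(x,y)$ for the fibers in which the left end, the right end, or
both ends are fixed. The full subcategories of zigzags of fibrant objects
are denoted by $\C\zz m$, $\C\zz m(x,-)$, and so on.

Two ways of inserting an identity map are weak equivalences for formal
reasons, both for $\M$ and for $\C$. The first is
\begin{equation} \label{insertone}
\M\zz m\longrightarrow\M\zz{\w m},\qquad
(a\cdots)\longmapsto(a=a\cdots),
\end{equation}
where the right end may be either free or fixed. Deleting the first
object is a retraction, and there is a natural map from $(a=a\cdots)$ to
$(x\leftarrow a\cdots)$. The second is
\begin{equation} \label{inserttwo}
\M\zz{\w m}(x,y)\longrightarrow\M\zz{\w\w m}(x,y),\qquad
(x\leftarrow b\cdots)\longmapsto(x\leftarrow b=b\cdots).
\end{equation}
Composing the first two maps is a retraction, and there is a natural map
from $(x\leftarrow b=b\cdots)$ to $(x\leftarrow a\leftarrow b\cdots)$.

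A $k$-simplex of $\nerve(\M\zz m)$ is called a \emph{hammock} of width $k$
and type $m$. It has $k+1$ rows, and a \emph{column} of horizontal maps
for each letter of $m$. A hammock is \emph{reduced} if its type alternates
between the two letters and no column consists entirely of identities.
Composing adjacent columns of the same direction and deleting identity
columns turns any hammock into a unique reduced one with the same ends,
its \emph{reduction}.

\begin{definition} \cite[2.1]{dkcalc}
The \emph{hammock localization} $L^H\M$ is the simplicial category on the
objects of $\M$ in which a $k$-simplex of $\Map_{L^H\M}(x,y)$ is a reduced
hammock of width $k$ whose ends are constant at $x$ and $y$. Faces,
degeneracies, and composites are formed by omitting a row, repeating a
row, or concatenating, and then reducing.
\end{definition}

We need only one fact about this construction. Evaluating zigzags by means
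of $\gamma$ gives an isomorphism $\pi_0L^H\M\cong\Ho(\M)$
\cite[\S 3]{dkcalc}. In particular, a weak equivalence is invertible in
$\pi_0L^H\M$, so composing with it is a homotopy equivalence of mapping
spaces.

\section{Complete Segal Spaces and Classification Diagrams}

In this section, we recall Rezk's definitions. A simplicial space is a
simplicial object in simplicial sets. If $V$ is a Reedy fibrant simplicial
space, then $(d_1,d_0)\colon V_1\to V_0\times V_0$ is a fibration of Kan
complexes, and its fiber over $(x,y)$ is denoted by $\map_V(x,y)$.

\begin{definition} \cite[4.1]{rezk}
A \emph{Segal space} is a Reedy fibrant simplicial space $V$ such that
$V_n\to V_1\times_{V_0}\cdots\times_{V_0}V_1$ is a weak equivalence for
all $n\geq2$.
\end{definition}

A Segal space has a homotopy category $\Ho(V)$, functorial in $V$, whose
objects are the vertices of $V_0$ and whose sets of maps are the
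$\pi_0\map_V(x,y)$. The vertices of $V_1$ which are invertible in $\Ho(V)$
are precisely the vertices of a union of components
$V_{\hoequiv}\subseteq V_1$ \cite[5.8]{rezk}. It follows that objects $x$
and $x'$ in the same component of $V_0$ are isomorphic in $\Ho(V)$: lift a
path from $(x,x)$ to $(x,x')$ to a path in $V_1$ starting at $s_0x$.

\begin{definition} \cite[\S 6]{rezk}
A Segal space $V$ is \emph{complete} if $s_0\colon V_0\to V_{\hoequiv}$ is
a weak equivalence.
\end{definition}

The basic example is the \emph{classifying diagram} $N\mathcal A$ of a
category $\mathcal A$, given by
$(N\mathcal A)_n=\nerve(\iso(\mathcal A^{[n]}))$. It is a complete Segal
space \cite[6.1]{rezk}. Its mapping spaces are the discrete sets
$\Hom_{\mathcal A}(x,y)$, and its homotopy category is $\mathcal A$.

\begin{definition} \cite[3.3]{rezk}
The \emph{classification diagram} of $\M$ is the simplicial space
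$N(\M,\W)$ with
\[ N(\M,\W)_n=\nerve(\we(\M^{[n]}))=\nerve(\M\zz{\f^n}). \]
\end{definition}

\section{Comparison of the Classification Diagram and the Hammock
Localization}

In this section, we prove Bergner's theorem.

\begin{theorem} \cite[6.2]{bergner} \label{main}
Let $\M$ be any model category and $V$ a Reedy fibrant replacement of
$N(\M,\W)$. Then
\begin{enumerate}
\item $V$ is a complete Segal space,
\item $\map_V(x,y)$ is weakly equivalent to $\Map_{L^H\M}(x,y)$ for all
objects $x$ and $y$ of $\M$, and
\item the categories $\Ho(V)$ and $\Ho(\M)$ are equivalent.
\end{enumerate}
\end{theorem}

The proof rests on three independent propositions. For fibrant objects $x$
and $y$, put
\[ S(y)=\C\zz\f(-,y)\qquad\text{and}\qquad D(x,y)=\C\zz{\w\f}(x,y). \]
Thus the objects of $S(y)$ are the maps $a\to y$ in $\C$, and those of
$D(x,y)$ are the spans $x\leftarrow a\to y$ in $\C$ whose left leg is a
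weak equivalence. Composition of maps makes $S$ a functor on $\C$ and $D$
a functor on $\we(\C)\times\we(\C)$.

\begin{prop} \label{slice}
The functors $S$ and $D$ preserve weak equivalences.
\end{prop}

\begin{proof}
Let $p\colon y\to y'$ be an acyclic fibration in $\C$. For any $a\to y'$
in $\C$, the projection $a\times_{y'}y\to a$ is an acyclic fibration. By
the two-out-of-three property, pullback along $p$ is therefore a functor
$S(y')\to S(y)$. It is right adjoint to $S(p)$, since the counit of the
usual adjunction is this projection and the unit is a section of such a
projection, so that both are weak equivalences. Hence $S(p)$ is a weak
equivalence, and Ken Brown's lemma gives the claim for $S$.

By two-out-of-three again, $D(x,y)$ is a union of components of
$S(x\times y)$. For weak equivalences $x\to x'$ and $y\to y'$ in $\C$, it
is exactly the preimage of $D(x',y')$ under the weak equivalence
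$S(x\times y)\to S(x'\times y')$. The claim for $D$ follows.
\end{proof}

Consequently, Theorem B applies to each of the functors
\begin{equation} \label{ends}
\begin{gathered}
\C\zz\f\to\we(\C),\qquad \C\zz{\w\f}(x,-)\to\we(\C),\\
\C\zz{\w\f}\to\we(\C)\times\we(\C).
\end{gathered}
\end{equation}
Here the first two take the right end and the third takes both ends. They
are the Grothendieck constructions of $S|_{\we(\C)}$, $D(x,-)$, and $D$,
respectively.

Next we show that nothing is lost by restricting to fibrant objects.

\begin{prop} \label{replace}
For every word $m$, the inclusion $\C\zz m\to\M\zz m$ is a weak
equivalence. If $x$ and $y$ are fibrant, then so is the inclusion
$\C\zz m(x,y)\to\M\zz m(x,y)$.
\end{prop}

\begin{proof}
For a category $\I$, let $\sd\I$ be the category whose objects are the
functors $\sigma\colon[k]\to\I$, for $k\geq0$, and whose maps are the
injections $[k]\to[l]$ over $\I$. It satisfies the hypothesis of
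Proposition \ref{direct}. The last vertex functor
$\lambda_\I\colon\sd\I\to\I$ is a weak equivalence by Theorem A. Indeed,
$\lambda_\I/i\cong\sd(\I/i)$, and the endofunctor which appends the
terminal object of $\I/i$ to each chain receives natural transformations
from the identity and from a constant functor.

Now let $j\colon\J\to\I$ be either of the inclusions in the statement. The
functor $\lambda_\I$ can be regarded as a single zigzag of type $m$ in the
model category $\M^{\sd\I}$, with terms $z_0,\ldots,z_n$, say. Choose
acyclic cofibrations $z_i\to z_i'$ with $z_i'$ fibrant. If the ends are
fixed, then $z_0$ and $z_n$ are constant at fibrant objects, and for these
we choose identity maps. By the lifting axiom, each map of the zigzag
extends to a map between the corresponding $z_i'$. By two-out-of-three,
the new maps pointing left are weak equivalences, and each $z_i'$ sends
all maps of $\sd\I$ to weak equivalences.

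We have therefore constructed a functor $r\colon\sd\I\to\J$ and a natural
transformation $\lambda_\I\to jr$. Since $\J$ is full in $\I$, it
restricts to a natural transformation $\lambda_\J\to r\circ\sd(j)$. Thus
both $jr$ and $r\circ\sd(j)$ are weak equivalences. In the homotopy
category of spaces, $r$ then has a left and a right inverse, so $r$ is a
weak equivalence, and hence so is $j$.
\end{proof}

The last proposition makes no use of the model structure.

\begin{prop} \label{hammock}
Let $x$ and $y$ be objects of $\M$. Suppose that, for every word $m$, the
functor
\begin{equation} \label{insertthree}
\M\zz{\w\f m}(x,y)\longrightarrow\M\zz{\w\f\w m}(x,y)
\end{equation}
which inserts an identity as the third map is a weak equivalence. Then
reduction gives a weak equivalence
$\nerve(\M\zz{\w\f}(x,y))\to\Map_{L^H\M}(x,y)$.
\end{prop}

\begin{proof}
Let $X$ be the simplicial set of reduced hammocks whose left end is
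constant at $x$ and whose right end is arbitrary. The right end gives a
map from $X$ to $O=\nerve(\W)$, with fiber $\Map_{L^H\M}(x,y)$ over $y$.
Put $\ell_n=\w$ for $n$ odd and $\ell_n=\f$ for $n$ even. Let $X^n$
consist of those hammocks in $X$ whose type can be obtained from
$\ell_1\cdots\ell_n$ by deleting letters. Since reduction only deletes
letters from the type, the $X^n$ are simplicial subsets, and their union
is $X$. Reduction gives isomorphisms
\[ \nerve(\M\zz\w(x,-))\cong X^1\qquad\text{and}\qquad
\nerve(\M\zz{\w\f}(x,-))\cong X^2. \]

Fix $n\geq2$, and write $\ell=\ell_{n+1}=\ell_{n-1}$ and
$K=\nerve(\M\zz\ell)$. A simplex of $X^n\times_OK$ is a hammock $h$ in
$X^n$ together with a column $c$ that can be attached to its right end.
The pairs in which $c$ is an identity column form a copy of $X^n$.
Attaching $c$ and reducing gives the vertical maps in a square
\[ \xymatrix{(X^{n-1}\times_OK)\cup_{X^{n-1}}X^n \ar[r] \ar[d] &
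X^n\times_OK \ar[d] \\
X^n \ar[r] & X^{n+1}.} \]
The left vertical map is defined because $\ell=\ell_{n-1}$, so that
attaching a column to a hammock in $X^{n-1}$ gives another one. The
horizontal maps are inclusions. A pair $(h,c)$ lies outside the upper left
corner exactly when $h$ has type $\ell_1\cdots\ell_n$ or
$\ell_2\cdots\ell_n$ and $c$ is not an identity column. These pairs are
already reduced, and they correspond bijectively to the simplices of
$X^{n+1}$ outside $X^n$. The square is therefore a pushout of simplicial
sets over $O$, where each corner maps to $O$ by its right end.

For any word $m$, put $X^n[m]=X^n\times_O\nerve(\M\zz m(-,y))$. We claim
that $X^n[m]\to X^{n+1}[m]$ is a weak equivalence for all $n\geq2$ and all
$m$. Pulling back preserves pushouts and inclusions of simplicial sets, so
this map is a pushout of the inclusion
\[ X^{n-1}[\ell m]\cup_{X^{n-1}[m]}X^n[m]\longrightarrow X^n[\ell m]. \]
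This inclusion is an acyclic cofibration provided that, in the square of
inclusions
\[ \xymatrix{X^{n-1}[m] \ar[r] \ar[d] & X^n[m] \ar[d] \\
X^{n-1}[\ell m] \ar[r] & X^n[\ell m],} \]
either both vertical maps or both horizontal maps are weak equivalences.
For $n=2$, the vertical maps are the nerves of \eqref{inserttwo} and
\eqref{insertthree}. For $n>2$, the horizontal maps are weak equivalences
by induction on $n$. This proves the claim.

Taking $m$ to be empty, we find that the map in the statement is the
composite of the sequence of acyclic cofibrations
$X^2[\varnothing]\to X^3[\varnothing]\to\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $U=N(\M,\W)$. The assertions are invariant under levelwise weak
equivalences of Reedy fibrant objects, so we may assume that $U\to V$ is a
Reedy acyclic cofibration. By Proposition \ref{replace}, the maps
$\nerve(\C\zz{\f^n})\to V_n$ are weak equivalences.

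\emph{The Segal condition.} For $n\geq2$ we have
\[ \C\zz{\f^n}=\C\zz\f\times_{\we(\C)}\C\zz{\f^{n-1}}, \]
and this is a homotopy pullback by Theorem B for the first functor in
\eqref{ends}. Since $d_0\colon V_1\to V_0$ is a fibration, it follows that
$V_n\to V_1\times_{V_0}V_{n-1}$ is a weak equivalence. By induction, $V$
is a Segal space.

\emph{Mapping spaces.} Suppose first that $x$ and $y$ are fibrant. Using
\eqref{insertone}, we have weak equivalences
\begin{equation} \label{zigzag}
\nerve(\C\zz{\w\f})\longleftarrow\nerve(\C\zz\f)\longrightarrow V_1
\end{equation}
which are compatible with the maps to $\nerve(\we(\C))^2\simeq V_0^2$
given by the two ends. Take homotopy fibers over $(x,y)$. Theorem B for
the third functor in \eqref{ends} gives
\begin{equation} \label{fiber}
\nerve(D(x,y))\simeq\map_V(x,y).
\end{equation}

Next, for any word $m$, the functor
$\C\zz{\w\f m}(x,y)\to\C\zz{\w\f\w m}(x,y)$ is obtained by applying
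$\C\zz{\w\f}(x,-)\times_{\we(\C)}(-)$ to the weak equivalence
\[ \C\zz m(-,y)\longrightarrow\C\zz{\w m}(-,y) \]
of \eqref{insertone}. Both pullbacks are homotopy pullbacks, by Theorem B
for the second functor in \eqref{ends}, so this functor is a weak
equivalence. By Proposition \ref{replace}, so is \eqref{insertthree}.
Propositions \ref{replace} and \ref{hammock} now show that reduction is a
weak equivalence
\begin{equation} \label{reduction}
\nerve(D(x,y))\longrightarrow\Map_{L^H\M}(x,y).
\end{equation}
Together, \eqref{fiber} and \eqref{reduction} prove (2) for fibrant
objects.

For general $x$ and $y$, choose weak equivalences $x\to x'$ and $y\to y'$
to fibrant objects. They are edges of $V_0$, so
$\map_V(x,y)\simeq\map_V(x',y')$. They are also invertible in
$\pi_0L^H\M$, so $\Map_{L^H\M}(x,y)\simeq\Map_{L^H\M}(x',y')$. Hence (2)
holds in general.

\emph{The homotopy category.} Let $H$ be the classifying diagram of
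$\Ho(\M)$. The functor $\gamma$ induces a map $U\to H$, which extends to a
map $\delta\colon V\to H$ because $H$ is Reedy fibrant. We obtain a functor
\[ \Ho(\delta)\colon\Ho(V)\longrightarrow\Ho(H)=\Ho(\M) \]
which is surjective on objects. Every component of $V_0$ contains a
fibrant object of $\M$, so every object of $\Ho(V)$ is isomorphic to one
of these. It thus suffices to show that $\Ho(\delta)$ is bijective on maps
between fibrant objects $x$ and $y$.

The formula
\[ \bigl(x\xleftarrow{\;u\;}a\xrightarrow{\;g\;}y\bigr)\longmapsto
\gamma(g)\gamma(u)^{-1} \]
defines a map $\nerve(\C\zz{\w\f})\to H_1$ which is compatible with the
ends and agrees with $\delta$ on $\nerve(\C\zz\f)$. So the whole of
\eqref{zigzag} maps to $H_1$. Passing to homotopy fibers over $(x,y)$, we
see that \eqref{fiber} identifies the effect of $\Ho(\delta)$ on maps with
the function $\pi_0D(x,y)\to\Hom_{\Ho(\M)}(x,y)$ given by the same formula.
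This function is a bijection, since it is $\pi_0$ of \eqref{reduction}
followed by the isomorphism $\pi_0L^H\M\cong\Ho(\M)$. This proves (3).

\emph{Completeness.} The weak equivalences of $\M$ span a union of
components $\W^{[1]}$ of $\M\zz\f$. The functor $s_0\colon\W\to\W^{[1]}$ is
a weak equivalence, being left adjoint to the source functor. In
particular, each component of $\W^{[1]}$ contains an identity map and is
therefore sent into $V_{\hoequiv}$. Conversely, if a map $g$ of $\M$ is
sent into $V_{\hoequiv}$, then applying $\Ho(\delta)$ shows that
$\gamma(g)$ is invertible, so $g$ is a weak equivalence. Thus
$\nerve(\W^{[1]})$ is the preimage of $V_{\hoequiv}$ under the weak
equivalence $U_1\to V_1$. The composite
\[ U_0\longrightarrow\nerve(\W^{[1]})\longrightarrow V_{\hoequiv} \]
is therefore a weak equivalence. Since $U_0\to V_0$ is also one, so is
$s_0\colon V_0\to V_{\hoequiv}$, and (1) is proved.
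\end{proof}

\begin{thebibliography}{99}

\bibitem{ac}
K. Arakawa and B. Cnossen, Hammock localization via Segal animae,
preprint, arXiv:2608.19870.

\bibitem{bk}
C. Barwick and D.M. Kan, Partial model categories and their simplicial
nerves, preprint, arXiv:1102.2512.

\bibitem{bergner}
J.E. Bergner, Complete Segal spaces arising from simplicial categories,
\emph{Trans. Amer. Math. Soc.} 361 (2009), 525--546, arXiv:0704.1624.

\bibitem{bm}
A.J. Blumberg and M.A. Mandell, Algebraic $K$-theory and abstract homotopy
theory, \emph{Adv. Math.} 226 (2011), 3760--3812.

\bibitem{brown}
K.S. Brown, Abstract homotopy theory and generalized sheaf cohomology,
\emph{Trans. Amer. Math. Soc.} 186 (1973), 419--458.

\bibitem{cs}
W. Chach\'olski and J. Scherer, Homotopy theory of diagrams, \emph{Mem.
Amer. Math. Soc.} 155 (2002), no. 736.

\bibitem{dkcalc}
W.G. Dwyer and D.M. Kan, Calculating simplicial localizations, \emph{J.
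Pure Appl. Algebra} 18 (1980), 17--35.

\bibitem{dkclass}
W.G. Dwyer and D.M. Kan, A classification theorem for diagrams of
simplicial sets, \emph{Topology} 23 (1984), 139--155.

\bibitem{dkfncxes}
W.G. Dwyer and D.M. Kan, Function complexes in homotopical algebra,
\emph{Topology} 19 (1980), 427--440.

\bibitem{ds}
W.G. Dwyer and J. Spalinski, Homotopy theories and model categories, in
\emph{Handbook of Algebraic Topology}, North-Holland, 1995, 73--126.

\bibitem{hinich}
V. Hinich, Dwyer--Kan localization revisited, \emph{Homology Homotopy
Appl.} 18 (2016), 27--48.

\bibitem{hovey}
M. Hovey, \emph{Model Categories}, Mathematical Surveys and Monographs 63,
Amer. Math. Soc., 1999.

\bibitem{low}
Z.L. Low, Cocycles in categories of fibrant objects, preprint,
arXiv:1502.03925.

\bibitem{lmg}
Z.L. Low and A. Mazel-Gee, From fractions to complete Segal spaces,
\emph{Homology Homotopy Appl.} 17 (2015), 321--338.

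\bibitem{mg}
A. Mazel-Gee, The universality of the Rezk nerve, \emph{Algebr. Geom.
Topol.} 19 (2019), 3217--3260.

\bibitem{meier}
L. Meier, Fibration categories are fibrant relative categories,
\emph{Algebr. Geom. Topol.} 16 (2016), 3271--3300.

\bibitem{quillen}
D. Quillen, Higher algebraic $K$-theory I, in \emph{Algebraic $K$-theory
I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{rb}
A. R\u{a}dulescu-Banu, Cofibrations in homotopy theory, preprint,
arXiv:math/0610009.

\bibitem{rezk}
C. Rezk, A model for the homotopy theory of homotopy theory, \emph{Trans.
Amer. Math. Soc.} 353 (2001), 973--1007.

\bibitem{rezkproper}
C. Rezk, Every homotopy theory of simplicial algebras admits a proper
model, \emph{Topology Appl.} 119 (2002), 65--94.

\bibitem{weiss}
M. Weiss, Hammock localization in Waldhausen categories, \emph{J. Pure
Appl. Algebra} 138 (1999), 185--195.

\end{thebibliography}

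\end{document}
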